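\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\gap}{\textsc{gap}}
\newcommand{\greedy}{\textsc{greedy-matching}}
\newcommand{\twopass}{\textsc{two-pass}}
\newcommand{\mainm}{\textsc{gap-lottery}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\opt}{\mathit{OPT}}

\title{Truthful Generalized Assignment via Rising Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized assignment problem (\gap) with private compatibilities is a basic model of mechanism design without money. Chen, Gravin, and Lu proved that it has a polynomial time, universally truthful mechanism with a constant approximation ratio. Their proof develops stable matching under knapsack constraints and compares the stable assignment of a random sample with that of the whole market.

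We give a short, self-contained proof of this result, using a simpler mechanism whose ratio is 30. In a forward pass over the jobs, a random half of them raise the thresholds of the machines. In a backward pass, each of the other jobs chooses a machine, subject to the thresholds it met on the way forward. The analysis uses no stable matching and no concentration inequality. Its main step counts adjacent letters in a word of coin tosses.
\end{abstract}

\section{Introduction}

A designer who cannot use payments must obtain honest reports through the allocation rule alone, and usually gives up some welfare to do so. Approximate mechanism design without money, proposed by Procaccia and Tennenholtz~\cite{PT09}, asks how small this loss can be.

Dughmi and Ghosh~\cite{DG10} brought the question to the generalized assignment problem (\gap). In their model, values and sizes are public, and each job privately knows the machines on which it can run. They gave a logarithmic approximation that is truthful in expectation, and asked whether a constant is possible. The main theorem of Chen, Gravin, and Lu~\cite{CGL11,CGL14} says that it is, even with universal truthfulness. Later work has turned to variants. Fadaei and Bichler~\cite{FB17} let the machines be the agents. Colini-Baldeschi et al.~\cite{CKST24} added predictions to special cases of \gap. Cembrano et al.~\cite{CKKM26} obtained a logarithmic ratio when an agent may own several jobs.

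To our knowledge, the stable matching argument is still the only proof of a constant ratio in the original model. It is long mainly because a sample must predict, machine by machine, what happens in a market that it only partly sees. We are led to ask:
\begin{quote}
\emph{Can a sample guide a truthful assignment without having to predict the whole market?}
\end{quote}

\subsection{Our Contributions}

We answer the question with a new proof of the result of Chen, Gravin, and Lu (Theorem~\ref{thm:main}). The model and the guarantees are theirs: arbitrary values and sizes, no payments, polynomial time, universal truthfulness, and a constant ratio. The mechanism that achieves them is different, and we make no new claim about the mechanism of~\cite{CGL11}. The constant also improves, as the table shows.

\begin{center}
\small
\begin{tabular}{|c|c|c|}\hline
 & Truthfulness & Approximation ratio \\ \hline
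Dughmi and Ghosh~\cite{DG10} & in expectation & logarithmic \\ \hline
Chen, Gravin, and Lu~\cite{CGL11} & universal & $2160^*$ \\ \hline
This paper & universal & $30$ \\ \hline
\end{tabular}

\smallskip
$^*$Computed from the parameters suggested in~\cite{CGL11}, which were not meant to be optimal.
\end{center}

The proof in~\cite{CGL11} separates large sizes from small ones and mixes three mechanisms. It shows that deferred acceptance with virtual capacities is stable and job-optimal, and hence independent of the order of proposals and monotone in the set of jobs. It then divides the machines into two classes, applies Chebyshev's inequality to one class, and removes the resulting conditioning. Our proof needs none of these steps. It mixes two mechanisms, and its approximation analysis consists of the standard bound for greedy matching and two short claims about a single run. No outside result is assumed.

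\subsection{Techniques}

We keep the outline of~\cite{CGL11}. Sampled jobs receive nothing and set thresholds on value per unit of size, the other jobs choose in turn, and a separate greedy mechanism covers jobs of large value. What changes is that a machine has a rising sequence of thresholds in place of a single one, and the jobs that met the highest thresholds choose first.

Suppose that a machine turns a job away for lack of room. Then it has collected, up to the value of one job, at least the threshold that this job met. That threshold is the value of the \emph{earlier sampled} jobs that wanted the machine. If this is the first refusal of a job that wanted the machine, then the machine also holds all the \emph{later unsampled} jobs that wanted it. So whenever a sampled job is followed by an unsampled one, one of the two is accounted for, no matter where the refusal occurs. Linearity of expectation shows that there are many such pairs.

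Several ingredients come from algorithms that are not concerned with incentives. Rising thresholds, with later jobs displacing earlier ones, are used for online assignment with free disposal by Feldman et al.~\cite{FKMMP09}. Kuhnle~\cite{Kuhnle21} takes the accumulated value divided by the capacity as a threshold and keeps the last elements accepted. A forward pass followed by a backward pass is the usual shape of a local ratio algorithm~\cite{BBFNS01}. Revealing the sampling coin of a job only after its choice is known is the device of Korula and P\'al~\cite{KP09}; see also~\cite{FKK18}. Our contribution is a truthful combination of these ideas, together with the counting argument that analyzes it.

\section{Preliminaries}\label{sec:prelim}

There are jobs $i=1,\ldots,n$ and a finite set of machines $k$ with capacities $C_k>0$. Each pair $(i,k)$ has a value $v_{ik}\ge0$ and a size $c_{ik}\ge0$. These numbers are public. The set of machines compatible with job $i$ is known only to that job. An \emph{assignment} $\calA$ places each job on at most one machine so that the total size on each machine is within its capacity. We write $v(\calA)$ for its total value and $v(\calA_k)$ for the value on machine $k$. Let $\opt$ be a most valuable assignment that uses only compatible pairs. Pairs with $c_{ik}>C_k$ are ignored throughout, and sizes are scaled so that every $C_k=1$.

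Each job $i$ reports a set $B_i$ of machines, and a mechanism outputs an assignment that uses only reported pairs. The utility of $i$ is $v_{ik}$ if it is placed on a compatible machine $k$, and zero otherwise.\footnote{We allow any report. This includes the basic model of~\cite{CGL11}, where a job can only hide compatible machines.} A deterministic mechanism is \emph{truthful} if reporting exactly its compatible machines maximizes the utility of each job, whatever the others report. A randomized mechanism is \emph{universally truthful} if it is truthful for every outcome of its coins. It has \emph{approximation ratio} $\alpha$ if its expected value on true reports is always at least $v(\opt)/\alpha$.

Fix an order of all pairs by nonincreasing value, with ties broken by index. The \emph{favorite} of job $i$ in a nonempty set of machines is the machine $k$ in the set for which $(i,k)$ comes first. Both of our truthfulness proofs use the following observation. Suppose that $i$ receives its favorite in $B_i\cap F$, or nothing if this set is empty, where $F$ does not depend on $B_i$. Then $i$ cannot gain by lying, because no report wins a machine outside $F$ and the true report wins the best compatible machine in $F$.

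\section{Warmup: Matching}

A \emph{matching} is an assignment with at most one job on each machine. The mechanism \underline{\greedy} scans the pairs in the fixed order, and selects a reported pair whenever its job and its machine are both still free. Let $\calM$ be its output. The following fact is known~\cite{DG10}; a proof is included in Appendix~\ref{app:components}.

\begin{proposition}\label{prop:greedy}
\greedy\ is truthful, and every matching of reported pairs has value at most $2v(\calM)$.
\end{proposition}

We can therefore afford to lose one job on every machine, provided that these jobs are distinct.

\section{Generalized Assignment Problem}

We first describe the mechanism that puts many jobs on a machine, and then combine it with \greedy.

\subsection{Rising Threshold Algorithm}

\begin{center}
\small\fbox{\parbox{5.8in}{
\smallskip
\underline{\twopass}
\begin{enumerate}
\item Toss an independent fair coin for each job, to put it in the sample $T$ or in the rest $R$. Give every machine $k$ the threshold $t_k=0$.
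\item (Forward pass.) For $i=1,2,\ldots,n$:
  \begin{itemize}
  \item Record the \emph{menu} $L_i=\{k\in B_i \mid v_{ik}\ge c_{ik}t_k\}$, using the current thresholds.
  \item If $i\in T$ and $L_i\neq\emptyset$, let $k$ be the favorite of $i$ in $L_i$, and set $t_k\leftarrow t_k+v_{ik}$.
  \end{itemize}
\item (Backward pass.) Start with all machines empty. For $i=n,n-1,\ldots,1$:
  \begin{itemize}
  \item If $i\in R$, place $i$ on its favorite among the machines of $L_i$ that still have room for it, if there is one.
  \end{itemize}
\item Output the resulting assignment $\calA$.
\end{enumerate}
}}
\end{center}

The forward pass places no job and uses no capacity. A menu is never revised when the thresholds rise later.

\begin{claim}\label{cl:truthful}
\twopass\ is universally truthful.
\end{claim}

\subsection{Main Mechanism}

\begin{theorem}\label{thm:main}
Let \underline{\mainm} run \greedy\ with probability $3/5$ and \twopass\ with probability $2/5$. Then \mainm\ is a polynomial time, universally truthful mechanism without money for \gap, with approximation ratio $30$.
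\end{theorem}

After the pairs are sorted, either component makes a constant number of operations per pair. Universal truthfulness follows from Proposition~\ref{prop:greedy} and Claim~\ref{cl:truthful}, since the choice between the components ignores the reports. These two statements are proved in Appendix~\ref{app:components}, and the ratio in Appendix~\ref{app:ratio}.

\section{Concluding Remarks}

The sample in \twopass\ is never required to resemble the rest of the market. The analysis asks only that the coin of each job be independent of what the forward pass has done before reaching it. This is why neither a monotone allocation rule nor a concentration bound is needed.

We do not expect 30 to be the best ratio. Randomness is also essential to our argument, since it separates the jobs that move the thresholds from the jobs that are served. No deterministic truthful mechanism has a ratio below 2~\cite{DG10}, and we do not know whether one can achieve a constant for all instances of \gap.

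\appendix
\section{Generalized Assignment Problem}

\subsection{Analysis of \greedy\ and \twopass}\label{app:components}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
Fix the reports of all jobs but $i$. In the run where $i$ reports nothing, let $F$ be the set of machines $k$ that are free when the scan reaches $(i,k)$. The run with report $B_i$ agrees with this run until $i$ is matched. Hence $i$ receives its favorite in $B_i\cap F$, if any, and the observation in Section~\ref{sec:prelim} applies.

Every reported pair shares its job or its machine with a pair of $\calM$ of at least the same value, possibly itself. Charge each pair of a given matching to such a pair. Each pair of $\calM$ is charged at most twice.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:truthful}]
Fix the coins and the reports of all jobs but $i$. If $i\in T$, it receives nothing under any report. If $i\in R$, its report affects no threshold, hence no other menu, and hence no placement of a job $j>i$. Let $F$ be the set of machines $k$ that satisfy $v_{ik}\ge c_{ik}t_k$ at the turn of $i$ in the forward pass and have room for $i$ at its turn in the backward pass. Then $F$ does not depend on $B_i$, and $i$ receives its favorite in $B_i\cap F$, if any.
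\end{proof}

\subsection{Approximation Analysis of \mainm}\label{app:ratio}

Run \twopass\ on the true reports. Let $N_k$ be the set of all jobs $i$, sampled or not, whose favorite in $L_i$ is $k$. These sets are disjoint. Put $w_i=v_{ik}$ for $i\in N_k$, and $w_i=0$ if $L_i=\emptyset$. Write $w(S)=\sum_{i\in S}w_i$, and let $m_k=\max_{i\in N_k}w_i$, with $m_k=0$ if $N_k=\emptyset$. The final threshold of machine $k$ is $w(N_k\cap T)$. We use only one fact about the coins:
\begin{equation}\label{eq:coins}
\text{the menus $L_1,\ldots,L_i$ are determined by the coins of jobs $1,\ldots,i-1$.}
\end{equation}

The first claim bounds the optimum by the sum $w(T)$ of the final thresholds.

\begin{claim}\label{cl:opt}
$v(\opt)\le 3\,\ex[w(T)]$.
\end{claim}
\begin{proof}
Let $(i,k)$ be a compatible pair. If $k\in L_i$, then $v_{ik}\le w_i$. Otherwise $v_{ik}<c_{ik}t_k$ at the turn of $i$, and thresholds never fall. In both cases
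\[
v_{ik}\le w_i+c_{ik}\,w(N_k\cap T).
\]
Sum this over the pairs of $\opt$. Each job occurs at most once and the sizes on each machine add up to at most $1$, so $v(\opt)\le\sum_i w_i+w(T)$. By~\eqref{eq:coins}, $w_i$ is independent of the coin of $i$, so $\ex[\sum_i w_i]=2\,\ex[w(T)]$.
\end{proof}

The second claim bounds each final threshold by what its machine collects.

\begin{claim}\label{cl:machine}
For every machine $k$, $\ \ex[w(N_k\cap T)]\le 4\,\ex[v(\calA_k)]+3\,\ex[m_k]$.
\end{claim}
\begin{proof}
Let $\tau$ be the highest-numbered job of $N_k\cap R$ that is not placed on $k$, with $\tau=0$ if there is none. Define
\[
X=\{i\in N_k\cap T\mid i<\tau\},\qquad Y=\{i\in N_k\cap R\mid i>\tau\}.
\]
All jobs of $Y$ are placed on $k$, so $w(Y)\le v(\calA_k)$. If $\tau=0$, then $X$ is empty. If $\tau>0$, then $w(X)$ is the threshold of $k$ at the turn of $\tau$ in the forward pass. Let $S$ consist of $\tau$ and the jobs $i>\tau$ placed on $k$. As $k$ is the favorite of $\tau$ in $L_\tau$, it must have had no room for $\tau$, so $\sum_{i\in S}c_{ik}>1$. Every $i\in S$ has $k\in L_i$ and $i\ge\tau$, so $v_{ik}\ge c_{ik}\,w(X)$. Summing gives $w(X)\le\sum_{i\in S}v_{ik}\le v(\calA_k)+m_k$. Thus, for every outcome of the coins,
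\begin{equation}\label{eq:cut}
w(X\cup Y)\le 2v(\calA_k)+m_k.
\end{equation}

Now fix $x>0$. List the jobs $i\in N_k$ with $w_i>x$ in increasing order of index, and form a word by writing $\mathsf{T}$ for each job in $T$ and $\mathsf{R}$ for each job in $R$. Let $\#\mathsf{T}$ count the letters $\mathsf{T}$, and let $\#\mathsf{TT}$ and $\#\mathsf{TR}$ count the pairs of adjacent letters of these two kinds. We make three observations.
\begin{itemize}
\item $\#\mathsf{T}\le\#\mathsf{TT}+\#\mathsf{TR}+\mathbf{1}[m_k>x]$. Only the last letter has no successor, and the word is nonempty exactly when $m_k>x$.

\item $\ex[\#\mathsf{TT}]=\ex[\#\mathsf{TR}]$. By~\eqref{eq:coins}, the event that job $i$ appears in the list directly after a sampled job is determined by the coins of $1,\ldots,i-1$. Given this event, $i$ is equally likely to complete a $\mathsf{TT}$ or a $\mathsf{TR}$.

\item $\#\mathsf{TR}\le|\{i\in X\cup Y\mid w_i>x\}|$. If jobs $j<i$ form a $\mathsf{TR}$, then $j<\tau$ or $i>\tau$, so $j\in X$ or $i\in Y$. Different occurrences of $\mathsf{TR}$ share no job.
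\end{itemize}
Together they give
\[
\ex\,\big|\{i\in N_k\cap T\mid w_i>x\}\big|\;\le\;2\,\ex\,\big|\{i\in X\cup Y\mid w_i>x\}\big|+\pr[m_k>x].
\]
Integrate over $x>0$, using $\int_0^\infty\mathbf{1}[a>x]\,dx=a$ for $a\ge0$. We obtain
\[
\ex[w(N_k\cap T)]\le 2\,\ex[w(X\cup Y)]+\ex[m_k],
\]
and~\eqref{eq:cut} finishes the proof.
\end{proof}

Finally, match each machine $k$ with $N_k\ne\emptyset$ to a job of $N_k$ of value $m_k$. The sets $N_k$ are disjoint, so this is a matching, and Proposition~\ref{prop:greedy} gives $\sum_k m_k\le2v(\calM)$ for every outcome of the coins. By Claim~\ref{cl:opt}, and Claim~\ref{cl:machine} summed over the machines,
\[
v(\opt)\le 12\,\ex[v(\calA)]+9\,\ex\Big[\sum_k m_k\Big]
\le 12\,\ex[v(\calA)]+18\,v(\calM)
=30\left(\frac25\,\ex[v(\calA)]+\frac35\,v(\calM)\right).
\]
The expression in parentheses is the expected value of \mainm, which proves Theorem~\ref{thm:main}.\qed

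\begin{thebibliography}{99}
\small

\bibitem{BBFNS01} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber. A unified approach to approximating resource allocation and scheduling. \emph{Journal of the ACM}, 48(5):1069--1090, 2001.

\bibitem{CKKM26} J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino. Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278, 2026.

\bibitem{CGL11} N.~Chen, N.~Gravin, and P.~Lu. Mechanism design without money via stable matching. arXiv:1104.2872, 2011.

\bibitem{CGL14} N.~Chen, N.~Gravin, and P.~Lu. Truthful generalized assignments via stable matching. \emph{Mathematics of Operations Research}, 39(3):722--736, 2014.

\bibitem{CKST24} R.~Colini-Baldeschi, S.~Klumper, G.~Sch\"afer, and A.~Tsikiridis. To trust or not to trust: Assignment mechanisms with predictions in the private graph model. arXiv:2403.03725, 2024.

\bibitem{DG10} S.~Dughmi and A.~Ghosh. Truthful assignment without money. In \emph{ACM EC}, pages 325--334, 2010.

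\bibitem{FB17} S.~Fadaei and M.~Bichler. Generalized assignment problem: Truthful mechanism design without money. \emph{Operations Research Letters}, 45(1):72--76, 2017.

\bibitem{FKMMP09} J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al. Online ad assignment with free disposal. In \emph{WINE}, 2009.

\bibitem{FKK18} M.~Feldman, A.~Karbasi, and E.~Kazemi. Do less, get more: Streaming submodular maximization with subsampling. In \emph{NeurIPS}, 2018.

\bibitem{KP09} N.~Korula and M.~P\'al. Algorithms for secretary problems on graphs and hypergraphs. In \emph{ICALP}, 2009. arXiv:0807.1139.

\bibitem{Kuhnle21} A.~Kuhnle. Quick streaming algorithms for maximization of monotone submodular functions in linear time. In \emph{AISTATS}, 2021.

\bibitem{PT09} A.~D.~Procaccia and M.~Tennenholtz. Approximate mechanism design without money. In \emph{ACM EC}, 2009.

\end{thebibliography}

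\end{document}
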